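\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dl}{{\mathtt l}}
\newcommand{\dr}{{\mathtt r}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\pbad}[1]{p_{\text{bad}}^{(#1)}}
\newcommand{\thr}[1]{\epsilon^{\text{\tiny #1}}}
\newcommand{\EEx}{\hfill $\Diamond$}

\begin{document}
\title{Exchange of Limits: A Short Proof via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Density evolution describes the message-passing decoding of a low-density parity-check code when the blocklength tends to infinity before the number of iterations does. Korada and Urbanke gave conditions under which the bit error probability also vanishes when the limits are taken in the opposite order. They used expansion for large variable-node degrees, and a much longer argument for small ones.

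We prove both results by one short argument. A fixed small set of check nodes is exponentially unlikely to set off a large cascade of bad messages, and the exponent is large enough for a union bound over all small sets. The dependence of the decoder's state on the graph and the noise therefore never has to be analyzed. For Gallager's algorithm B the proof works up to the density evolution threshold, which Korada and Urbanke left open. As extensions, we recover their result for the bounded min-sum decoder and prove their conjecture on the block error probability.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Suppose that a code from the regular ensemble LDPC$(n,\dl,\dr)$ is used on a binary-input memoryless output-symmetric (BMS) channel with a symmetric message-passing (MP) decoder; see \cite{RiU08} for these notions. Let $P_b(\ell)$ be the fraction of bits that are not decoded correctly in iteration $\ell$. It is a random variable, depending on the graph, the noise, and any coins tossed by the decoder. Density evolution (DE) determines $\lim_{\ell}\lim_{n}\bE[P_b(\ell)]$. A real decoder, however, keeps iterating long after its computation graphs have ceased to be trees. One would therefore like to know that
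\begin{align}\label{eq:exchange}
\lim_{n\to\infty}\limsup_{\ell\to\infty}\bE[P_b(\ell)]=0
\end{align}
whenever DE predicts success.

Korada and Urbanke \cite{KoU11} proved (\ref{eq:exchange}) in two settings. In both, DE shows that few messages are bad after a fixed number of iterations, and the task is to show that their number stays small. If a single bad input can never spoil the output of a variable node, they use expansion, building on Burshtein and Miller \cite{BuM01}. For Gallager's algorithm B (GalB) with $\dl=3$ or $4$, one bad input together with a wrong received value can spoil the output. Here they observe that the spread of bad messages would resemble a subcritical birth and death process if its starting set were independent of the graph and the noise. It is not independent. To get around this they linearize the decoder, construct witnesses and bound their size, apply the FKG inequality, and optimize over a class of processes constrained by expansion. The linearization lowers the threshold.

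Cooley, Lee, and Ravelomanana \cite{CLR21} later proved a general theorem of a similar kind for finite-alphabet update rules whose DE map is a contraction near its limit. They deal with the same dependence by comparing the graph with an auxiliary model in which the messages are generated before the edges.

The point of the present paper is that the dependence can be ignored. With high probability, \emph{every} sufficiently small starting set is harmless.

\subsection{Summary of Main Result}
The terms in the following statement are defined in Section~\ref{sec:defs}.

\begin{theorem}[Exchange of Limits]\label{th:main}
For the ensemble LDPC$(n,\dl,\dr)$, assume one of the following.
\begin{itemize}
\item[(i)] The channel is BMS, the decoder is symmetric and has good message subsets of strength $\beta<1$, and $\pbad{\ell}\to0$.
\item[(ii)] The channel is the BSC$(\epsilon)$, the decoder is GalB, $3\le\dl\le\dr$, and $\epsilon$ is below the DE threshold $\thr{GalB}$.
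\end{itemize}
Then
\begin{align}\label{eq:uniform}
\lim_{k\to\infty}\limsup_{n\to\infty}\bE\Bigl[\sup_{\ell\ge k}P_b(\ell)\Bigr]=0.
\end{align}
In particular, (\ref{eq:exchange}) holds, and $\bE[P_b(\ell(n))]\to0$ for every sequence $\ell(n)\to\infty$.
\end{theorem}

Discussion: Case (i) gives \cite[Theorem~8]{KoU11}. Case (ii) gives \cite[Lemma~22]{KoU11}, where $\epsilon$ has to lie below a linearized threshold $\thr{LGalB}\le\thr{GalB}$ (see Appendix~\ref{app:linear}). Reaching $\thr{GalB}$ is posed there as an open problem. For the $(3,6)$ ensemble the two thresholds are about $0.0336$ and $0.0394$. The condition $\dl\le\dr$ is the usual convention that the design rate is not negative. We use it only for $\dl=4$.

\subsection{Outline}
Section~\ref{sec:closed} contains the whole proof of Theorem~\ref{th:main}. We define closed sets of check nodes, from which bad messages cannot escape, and show that every small set lies in a small closed set. Beyond the definition of DE, the probabilistic tools are the inequalities of Markov and Hoeffding. Section~\ref{sec:ext}, which is not needed for Theorem~\ref{th:main}, treats the block error probability and the min-sum decoder.

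Several ingredients are known. Good messages, the division of the analysis into two phases, and the comparison with a birth and death process come from \cite{KoU11}, and our closed sets play the role of the marking process used there. Forming a closed set is a bootstrap percolation with thresholds one and two. Such processes are commonly analyzed by exposing the edges one at a time \cite{BaP07,ACM16}, and condition (\ref{eq:subcritical}) below is the analog of the resilience criterion of Amini, Cont, and Minca \cite{ACM16}. Angel and Kolesnik \cite{AnK17} used large deviation estimates for bootstrap percolation to rule out small contagious sets in the binomial random graph. Our contribution is to see that a worst-case statement of this kind holds under a condition which DE already supplies, and that it replaces the rest of the analysis.

\section{Sufficient Condition Based on Closed Sets}\label{sec:closed}

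\subsection{Definitions and Review}\label{sec:defs}
Fix $\dl,\dr\ge2$ and put
\[
D=(\dl-1)(\dr-1).
\]
The graph has $n$ variable nodes with $\dl$ sockets each and $m=n\dl/\dr$ check nodes with $\dr$ sockets each. Its edges form a uniformly random matching between the two kinds of sockets. Parallel edges are counted separately. By symmetry we may assume that the all-one codeword is sent, so that the received values are iid and independent of the graph. The variable nodes send initial messages, and each iteration then consists of a check-node step, a variable-node step, and a decision on each bit.

\begin{definition}[Good Messages and Weak Nodes]\label{def:valid}
For each of the two directions, label every possible message \emph{good} or \emph{bad}. Label some channel outputs \emph{weak}, and call a variable node weak if its received value is. Let $\theta(v)=1$ if the variable node $v$ is weak, and $\theta(v)=2$ otherwise. The labeling is \emph{valid} if the following hold in every iteration, whatever the decoder's coins show.
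\begin{itemize}
\item[(a)] A check node sends a good message along an edge if the inputs on all its other edges are good.
\item[(b)] A variable node $v$ sends a good message along an edge if fewer than $\theta(v)$ of the inputs on its other edges are bad.
\item[(c)] A variable node with $\dl$ good inputs is decoded correctly.
\end{itemize}
We write $w$ for the probability of a weak output, and $\pbad{\ell}$ for the probability under DE that a check-to-variable message of iteration $\ell$ is bad.
\EEx
\end{definition}

We use only the defining property of DE \cite{RiU08}: for fixed $\ell$, the expected fraction of bad check-to-variable messages in iteration $\ell$ tends to $\pbad{\ell}$ as $n\to\infty$.

\begin{example}[Strength $\beta<1$]\label{ex:beta}
In \cite{KoU11} the good message subsets are said to have \emph{strength} $\beta$, where $\beta(\dl-1)$ is a positive integer, if (a) holds and if, for every received value, $\beta(\dl-1)$ good inputs on the other edges of a variable node force a good output and $\beta(\dl-1)+1$ good inputs force a correct decision. If $\beta<1$ then $\beta(\dl-1)\le\dl-2$, so one bad input is tolerated. The labeling with no weak outputs is therefore valid, and $w=0$.
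\EEx
\end{example}

\begin{example}[BSC and GalB]\label{ex:galb}
The messages of GalB are $\pm1$, and the initial ones are the received values. A check node sends the product of its other inputs. A variable node sends the majority of $\dl$ votes, namely its received value and its other inputs, with ties broken by fair coins. The decision may be made by any rule that follows the $\dl$ inputs when they are unanimous, such as majority.

Label the message $+1$ good and the received value $-1$ weak. For $\dl\ge3$ one wrong vote is outvoted, so this labeling is valid, with $w=\epsilon$. For $\dl\ge5$ two wrong votes are outvoted, so we may instead label no output weak and get $w=0$.

The bit error probability under DE lies between $(\pbad{\ell})^{\dl}$ and $\dl\,\pbad{\ell}$. The threshold $\thr{GalB}$ is thus the largest number in $[0,\frac12]$ such that $\pbad{\ell}\to0$ for all smaller $\epsilon$.
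\EEx
\end{example}

\subsection{Closed Sets and Bit Error Probability}
Both cases of Theorem~\ref{th:main} follow from one criterion.

\begin{theorem}[Sufficient Condition]\label{th:criterion}
Suppose that there is a valid labeling with $\pbad{\ell}\to0$ and
\begin{align}\label{eq:subcritical}
wD<1.
\end{align}
Then (\ref{eq:uniform}) holds.
\end{theorem}

\begin{definition}[Closed Set]
A set $C$ of check nodes is \emph{closed} if every variable node $v$ with at least $\theta(v)$ edges into $C$ has all its edges into $C$.
\EEx
\end{definition}

\begin{lemma}[Small Closed Sets]\label{lem:closed}
Assume (\ref{eq:subcritical}). For every $\alpha>0$ there is a $\delta>0$ such that the following holds with probability tending to $1$. Every set of at most $\delta n$ check nodes is contained in a closed set that has at most $\alpha n$ neighbors.
\end{lemma}

\begin{IEEEproof}
Decreasing $\alpha$ if necessary, assume that $w+3\alpha\le1/D$. Put $t=\lfloor\alpha n\rfloor$. Choose $0<\delta<\alpha^2/\dr$ so small that there are at most $e^{\alpha^3n}$ sets of at most $\delta n$ check nodes. This is possible because their number is at most $2^{mh_2(\delta\dr/\dl)}$, where $h_2$ is the binary entropy function.

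Fix one such set $S$ before the graph and the noise are drawn. Start with $C=S$, and repeat the following step as long as some socket of $C$ is \emph{free}, i.e., has an edge that is not yet revealed.
\begin{quote}
Reveal the edge at the first free socket of $C$, and \emph{visit} the variable node $v$ at its other end. Reveal whether $v$ is weak. If $v$ is weak or has been visited before, call the step a \emph{hit}, reveal the remaining edges of $v$, and add their check nodes to $C$.
\end{quote}
At the end all edges of $C$ are revealed, so every neighbor of $C$ has been visited. A node $v$ at which a hit occurred has all its edges into $C$. Any other $v$ was visited fewer than $\theta(v)$ times, and has one edge into $C$ per visit. Hence the final $C$ is closed, and it has at most $\alpha n$ neighbors unless the process takes more than $t$ steps.

Let $H$ be the number of hits in the first $t$ steps. Given the past, a step leads to a uniformly random free variable socket. Unvisited nodes have all their sockets free, and at most a fraction $\alpha$ of the variable nodes has been visited. The step therefore reaches a visited node with probability at most $\alpha$. An unvisited node is weak with probability $w$. So $H$ is stochastically dominated by a binomial variable with parameters $t$ and $w+\alpha$, and Hoeffding's inequality \cite{Hoe63} gives
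\[
\prob\{H\ge(w+2\alpha)t\}\le e^{-2\alpha^2t}.
\]

Each step uses up a free socket of $C$. A hit adds at most $\dl-1$ check nodes, each with at most $\dr-1$ free sockets. If the process takes more than $t$ steps, then $\dr|S|-t+DH>0$. For large $n$ we have $\dr|S|\le\alpha t$, so this forces
\[
H>t/D-\alpha t\ge(w+2\alpha)t.
\]
By the union bound, the probability that this happens for some $S$ is at most $e^{\alpha^3n-2\alpha^2t}=O(e^{-\alpha^3n})$.
\end{IEEEproof}

Discussion: The exponent $2\alpha^3$ is set by the size of the cascade that we want to exclude. It does not deteriorate as $\delta\to0$, whereas the entropy of the starting set tends to zero. This is why we can afford the union bound.

\begin{IEEEproof}[Proof of Theorem~\ref{th:criterion}]
Fix $\alpha>0$, take $\delta$ from Lemma~\ref{lem:closed}, and choose $k$ with $\dl\,\pbad{k}<\alpha\delta$. Let $S$ be the set of check nodes that send a bad message in iteration $k$. For large $n$ we have $\bE[|S|]\le\alpha\delta n$, so by Markov's inequality
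\begin{align}\label{eq:markov}
\prob\{|S|>\delta n\}\le\alpha.
\end{align}
Since Lemma~\ref{lem:closed} covers all small sets at once, it applies to $S$. With probability at least $1-\alpha-o(1)$, therefore, $S$ lies in a closed set $C$ with at most $\alpha n$ neighbors.

We claim that from iteration $k$ on, check nodes outside $C$ send only good messages. This is true in iteration $k$. Suppose that it is true in iteration $\ell$, and let $v$ be adjacent to a check node outside $C$. As $C$ is closed, $v$ has fewer than $\theta(v)$ edges into $C$, and hence fewer than $\theta(v)$ bad inputs. By (b), all its outputs are good. So the check nodes outside $C$ receive only good messages, and by (a) the claim is true in iteration $\ell+1$.

By (c), only neighbors of $C$ can be decoded incorrectly in any iteration $\ell\ge k$. Therefore
\[
\limsup_{n\to\infty}\bE\Bigl[\sup_{\ell\ge k}P_b(\ell)\Bigr]\le2\alpha.
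\]
The left side is non-increasing in $k$, and $\alpha$ is arbitrary.
\end{IEEEproof}

\subsection{Putting It All Together}\label{sec:together}
\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
In case (i), and in case (ii) with $\dl\ge5$, Examples~\ref{ex:beta} and~\ref{ex:galb} give $w=0$, and Theorem~\ref{th:criterion} applies. For GalB with $\dl\in\{3,4\}$ we have $w=\epsilon$, so it remains to check that $\thr{GalB}\le1/D$.

Let $x_\ell$ be the probability under DE that a variable-to-check message of iteration $\ell$ is bad, with $x_0=\epsilon$. By (a) and (b), $x_\ell\to0$ if and only if $\pbad{\ell}\to0$.

\emph{Degree $3$.} This is the usual stability condition. A variable-to-check message is computed from a received value and $D$ variable-to-check messages of the previous iteration. It is good if all $D$ are good. It is bad if exactly one of them is bad and the received value is wrong. Thus
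\begin{align}\label{eq:stability}
\epsilon Dx_\ell(1-x_\ell)^{D-1}\le x_{\ell+1}\le1-(1-x_\ell)^D.
\end{align}
If $1/D<\epsilon<1$, then $0<x_\ell<1$ for all $\ell$, and $x_{\ell+1}>x_\ell$ whenever $x_\ell$ is small enough. So $x_\ell\not\to0$.

\emph{Degree $4$.} Let $F_\epsilon(q)$ be the probability that a variable node sends $-1$ when its inputs equal $-1$ independently with probability $q$. It increases with $q$, and DE reads
\begin{align}\label{eq:de}
x_{\ell+1}=F_\epsilon(q(x_\ell)),\qquad q(x)=\frac{1-(1-2x)^{\dr-1}}{2}.
\end{align}
For $\dl=4$, counting votes gives
\[
F_\epsilon(q)=\tfrac32\epsilon q(1-q)+\tfrac12q^2(3-q).
\]
Take $\epsilon=1/D=\frac{1}{3(\dr-1)}\le\frac19$. If $\epsilon\le x\le\frac12$, then $\frac12\ge q(x)\ge(1-e^{-2/3})/2>0.243$, and so
\[
\tfrac12\ge F_\epsilon(q(x))\ge0.275\,\epsilon+0.081\ge\epsilon.
\]
Hence $x_\ell$ stays in $[\epsilon,\frac12]$, and again $x_\ell\not\to0$.
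\end{IEEEproof}

\section{Extensions}\label{sec:ext}
The two extensions below use the standard fact that small subgraphs of a sparse random graph have few edges. Appendix~\ref{app:sparse} gives its proof. ``Nodes'' means nodes of both kinds.

\begin{lemma}[Sparsity]\label{lem:sparse}
For every $\eta>0$ there is a $\sigma>0$ such that, with probability tending to $1$, every set of $u\le\sigma n$ nodes spans at most $(1+\eta)u$ edges.
\end{lemma}

The \emph{predecessors} of a directed edge $e$ are the other edges at its tail, directed into the tail. They carry the inputs from which the message on $e$ is computed.

\subsection{Block Error Probability}
The next statement is proved in \cite[Theorem~15]{KoU11} for $\beta<\frac{\dl-2}{\dl-1}$, and conjectured for $\beta<1$ in \cite[Conjecture~20]{KoU11}. For other conditions under which block and bit thresholds agree, see \cite{LTZC05,KRI14}.

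\begin{theorem}[Block Error Probability]
In case (i) of Theorem~\ref{th:main},
\[
\lim_{n\to\infty}\limsup_{\ell\to\infty}\prob\{P_b(\ell)>0\}=0.
\]
\end{theorem}

\begin{IEEEproof}
Take $\sigma$ from Lemma~\ref{lem:sparse} with $\eta=\frac16$, and let $0<\alpha\le\sigma/(1+\dl/\dr)$. With probability at least $1-\alpha-o(1)$, the conclusion of that lemma holds and the set $C$ from the proof of Theorem~\ref{th:criterion} exists. Together with its neighbors, $C$ has at most $\sigma n$ nodes. It suffices to show that on this event all messages are eventually good, since then $\limsup_\ell\prob\{P_b(\ell)>0\}\le\alpha+o(1)$.

Suppose not, and consider the nonempty set of directed edges that carry a bad message infinitely often. From some iteration on, no other edge carries one. As there are no weak nodes, the set has the following property: each member leaving a check node has a predecessor in the set, and each member leaving a variable node has at least two.

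Let $A$ be a minimal nonempty subset with this property. Every member of $A$ is a predecessor of another member, since otherwise it could be deleted. So every node touched by $A$ is the tail of a member of $A$. In the undirected graph formed by $A$, the check nodes therefore lie in $C$ and have degree at least $2$, and the variable nodes have degree at least $3$. If this graph has $j$ edges and $u$ nodes, then $u\le\sigma n$ and $u\le j/2+j/3$. Thus $j\ge\frac65u$, contradicting sparsity.
\end{IEEEproof}

\subsection{MS and BSC}
Let $M$ be a positive integer. In the bounded min-sum decoder MS$(M)$ the received values are $\pm1$ and serve as initial messages. A variable node sends the sum of its received value and its other inputs, and decides by the sign of the full sum. A check node sends the product of the signs of its other inputs times their least magnitude, clipped to $[-M,M]$. We clip the variable-to-check messages as well, which changes neither the check outputs nor the decisions.

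Label only the message $M$ good. Let $\thr{MS}$ be the largest number in $[0,\frac12]$ such that $\pbad{\ell}\to0$ for all smaller $\epsilon$. By Appendix~\ref{app:linear}, the following contains \cite[Lemma~34]{KoU11}.

\begin{theorem}[MS$(M)$ Decoder]
If $\dl\ge3$ and $\epsilon<\thr{MS}$, then (\ref{eq:uniform}) holds for MS$(M)$ on the BSC$(\epsilon)$.
\end{theorem}

\begin{IEEEproof}
Conditions (a) and (c) are clear. If $\dl=3$ and $M=1$, label the received value $-1$ weak. Then (b) and (\ref{eq:stability}) hold just as for GalB. So $\thr{MS}\le1/D$, and Theorem~\ref{th:criterion} applies.

In all other cases $(\dl-2)M\ge2$, and a lone bad message fades. Indeed, suppose that one input equals $\mu$ and all other inputs used for an output equal $M$. Then
\begin{align}\label{eq:fade}
\text{output}\ \ge\
\begin{cases}
\mu & \text{at a check node},\\
\min\{M,\mu+1\} & \text{at a variable node}.
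\end{cases}
\end{align}
We enlarge the starting set until bad messages cannot meet outside it. This way of using sparsity is familiar from random graph coloring \cite{Luc91}.

Put $K=8M$, and assume the conclusion of Lemma~\ref{lem:sparse} with $\eta=\frac1{2K}$. Given $\alpha>0$, choose $\delta>0$ with
\[
(\dl+\dr)^{4M}(2K+2)\delta<\min\{\alpha,\sigma\}.
\]
Choose $k$ and $S$ as in (\ref{eq:markov}), and assume that $|S|\le\delta n$. All walks below are non-backtracking, and their inner nodes are counted with multiplicity. An \emph{ear} of a node set $U$ is a walk with both ends in $U$ and with between $1$ and $K$ inner nodes, all outside $U$.

Start with $U=S$, and add the nodes of an ear for as long as there is one. An ear that brings $j\le K$ new nodes brings at least $j+1$ new edges: one for the first entry into each new node, and one for the first step to a node that is in $U$ or was already entered. So while $|U|\le\sigma n$,
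\[
\bigl(1+\tfrac1K\bigr)(|U|-|S|)\le\bigl(1+\tfrac1{2K}\bigr)|U|,
\]
that is, $|U|\le(2K+2)|S|$. Since $U$ grows by at most $K$ nodes at a time, for large $n$ the process ends with a set $U$ that has no ear and at most $(2K+2)\delta n$ nodes.

For a directed edge $e$, let $d(e)$ be the least number of inner variable nodes on a walk that starts in $U$ and ends with $e$, or $\infty$ if there is no such walk. Call $e$ \emph{near} if $d(e)<2M$. A near edge is reached by a walk with at most $4M-1$ inner nodes, which we may take to lie outside $U$. At most one near edge enters any node outside $U$, since two such walks would join to form an ear.

We claim that from iteration $k$ on, the message on every $e$ is at least $\min\{M,d(e)-M\}$. This is trivial if the tail of $e$ is in $U$, where $d(e)=0$. It thus holds for the check-node step of iteration $k$, because $S\subseteq U$. In any later step, let $e$ have its tail outside $U$, and let $e'$ be a predecessor with the least $d(e')$. The other predecessors are not near, so by induction they carry $M$. Moreover, $d(e)\le d(e')$ if the tail is a check node, and $d(e)\le d(e')+1$ if it is a variable node. The claim for $e$ now follows from (\ref{eq:fade}).

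So from iteration $k$ on, only near edges carry bad messages, and all decoding errors lie within distance $4M$ of $U$. There are at most $(\dl+\dr)^{4M}|U|\le\alpha n$ such nodes. Our two assumptions fail with probability at most $\alpha+o(1)$, and we conclude as in Theorem~\ref{th:criterion}.
\end{IEEEproof}

\section{Conclusion}
In the cases treated here, all we need to know about the bad messages left by the first iterations is that they are few. A typical graph and noise realization keep them confined wherever they sit. For GalB this gives the exchange of limits in the whole range below the DE threshold. The argument needs a state in which almost all messages are good, so it says nothing about channels above the threshold.

\appendices
\section{Linearized Thresholds}\label{app:linear}
We verify that the hypotheses of \cite{KoU11} imply ours.

\emph{GalB.} Define $F_\epsilon$ and $q$ as in (\ref{eq:de}), now for any $\dl\ge3$, and put $\tilde q(x)=1-(1-x)^{\dr-1}$. In \cite{KoU11}, $\thr{LGalB}$ is the least $\epsilon$ for which $x=F_\epsilon(\tilde q(x))$ has a solution in $(0,\epsilon]$. The continuous function $F_\epsilon(\tilde q(x))-x$ thus has no zero on the triangle $0<x\le\epsilon<\thr{LGalB}$. It is negative near the origin, because $F_\epsilon(q)=O(\epsilon q+q^2)$, and hence on the whole triangle. An odd number of errors is at least one error, so $q\le\tilde q$. Therefore $F_\epsilon(q(x))<x$ on the triangle, and for $\epsilon<\thr{LGalB}$ the sequence $x_\ell$ decreases to $0$. The point $x=\epsilon=\frac12$ is a fixed point of (\ref{eq:de}), so it is not in the triangle. It follows that $\thr{LGalB}\le\thr{GalB}$.

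\emph{MS$(M)$.} The linearized decoder of \cite{KoU11} sends the (clipped) minimum of the inputs at a check node. This rule is non-decreasing in each input, and never exceeds the min-sum output on the same inputs. The variable-node rule is also non-decreasing. By induction, every linearized message is at most the corresponding true message. So if the linearized messages equal $M$ with probability tending to $1$ under DE, as is assumed there, then so do the true ones.

\section{Sparsity}\label{app:sparse}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:sparse}]
Fix a set of $u\le m$ nodes and let $j=\lceil(1+\eta)u\rceil$. There are at most $2^{\dl u}$ ways to select $j$ of its variable sockets. The selected sockets are all matched into the set with probability at most $(u/m)^j$. The probability that some set of $u$ nodes spans $j$ or more edges is therefore at most
\[
\Bigl(\frac{e(n+m)}{u}\Bigr)^{u}2^{\dl u}\Bigl(\frac um\Bigr)^{(1+\eta)u}
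=\Bigl[c\Bigl(\frac un\Bigr)^{\eta}\Bigr]^u,
\]
where $c$ depends only on $\dl$, $\dr$, and $\eta$. Choose $0<\sigma\le\dl/\dr$ with $c\sigma^\eta\le\frac12$. For $1\le u\le\sigma n$ the bound is at most $2^{-u}$, and for each fixed $u$ it tends to $0$. By dominated convergence, its sum over these $u$ tends to $0$.
\end{IEEEproof}

\begin{thebibliography}{11}
\bibitem{RiU08} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{KoU11} S.~B. Korada and R.~Urbanke, ``Exchange of limits: Why iterative decoding works,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011. Statement numbers refer to arXiv:0802.1327.
\bibitem{BuM01} D.~Burshtein and G.~Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.
\bibitem{CLR21} O.~Cooley, J.~Lee, and J.~B. Ravelomanana, ``Warning Propagation: stability and subcriticality,'' arXiv:2111.15577, 2021.
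\bibitem{BaP07} J.~Balogh and B.~Pittel, ``Bootstrap percolation on the random regular graph,'' \emph{Random Structures Algorithms}, vol.~30, 2007.
\bibitem{ACM16} H.~Amini, R.~Cont, and A.~Minca, ``Resilience to contagion in financial networks,'' arXiv:1112.5687, 2011.
\bibitem{AnK17} O.~Angel and B.~Kolesnik, ``Large deviations for subcritical bootstrap percolation on the random graph,'' arXiv:1705.06815, 2017.
\bibitem{Hoe63} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.
\bibitem{LTZC05} M.~Lentmaier, D.~V. Truhachev, K.~Sh. Zigangirov, and D.~J. Costello, ``An analysis of the block error probability performance of iterative decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{KRI14} S.~Kudekar, T.~Richardson, and A.~Iyengar, ``Analysis of saturated belief propagation decoding of low-density parity-check codes,'' arXiv:1412.8090, 2014.
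\bibitem{Luc91} T.~{\L}uczak, ``A note on the sharp concentration of the chromatic number of random graphs,'' \emph{Combinatorica}, vol.~11, 1991.
\end{thebibliography}
\end{document}
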